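\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\cala{{\mathcal A}}
\def\us{\mathbf{u}}
\def\one{\mathbf{1}}
\def\ch{{\mathrm{ch}}}
\def\tr{{\mathrm{tr}}}
\def\Hb{{\mathbb H}}
\def\Cb{{\mathbb C}}
\def\Rb{{\mathbb R}}

\newtheorem{lemma}{LEMMA}
\newtheorem{theo}{THEOREM}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf NONCOMMUTATIVE 3-SPHERES AND CARTAN'S LEMMA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf A SHORT PROOF OF THE CLASSIFICATION}
\end{center}
\vspace{0.3cm}

\begin{abstract}
We give a short proof of the theorem of Connes and Dubois-Violette which
describes all unital $\ast$-algebras generated by the entries of a
$2\times 2$ unitary $U$ with $\ch_{\frac12}(U)=0$, and of its homogeneous
version. Written in terms of the real and imaginary parts of the components
of $U$, the equation is the hypothesis of Cartan's lemma. The angles which
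label the spheres $S^3_\us$ then come from the eigenvalues of one real
symmetric matrix. The argument covers linearly dependent components at the
same time as independent ones. It needs neither the symmetric unitary matrix
of the earlier proofs nor the covering of $SO(4)$ by $SU(2)\times SU(2)$.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the classification of noncommutative
three-dimensional spherical manifolds. The problem is to find the complex
unital $\ast$-algebras $\cala$ which carry a matrix $U\in M_2(\cala)$ with the
following two properties.

\medskip
(I$_1$) $U$ is unitary and its entries generate $\cala$ as a unital
$\ast$-algebra.

\medskip
(II) The lowest component of the Chern character of $U$ is zero in
$\cala\otimes\cala$:
\[
\ch_{\frac12}(U)=\sum_{r,s}\left(U^r_s\otimes (U^\ast)^s_r
-(U^\ast)^r_s\otimes U^s_r\right)=0 .
\]

\noindent In the homogeneous problem, whose solutions are noncommutative
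4-planes, (I$_1$) is weakened to

\medskip
(I) $U^\ast U=UU^\ast\in\one\otimes\cala$, and the entries of $U$ generate
$\cala$ as a unital $\ast$-algebra.

\medskip
\noindent Noncommutative solutions first appeared in the work of Connes and
Landi \cite{CL}. Connes and Dubois-Violette then solved both problems
\cite[Theorem 1]{CDV1}. They found two explicit families of solutions,
$\cala^{(1)}_\us$ and $\cala_\us$ with $\us\in T^3$, of which all the others
are quotients. This is the result proved here, as Theorem~\ref{main}.

\medskip
\noindent The proof in \cite{CDV1} expands $U$ in Pauli matrices and shows
that its four components satisfy $z^\ast=\Lambda z$ for a symmetric unitary
matrix $\Lambda$. Most of the effort goes into the case where the components
are linearly dependent. The simplest complete proof known to us is the later
one in \cite[Section 2]{CDV2}, which includes a simplification of that case
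due to Skandalis. It has five steps.
\begin{enumerate}
\item For independent components, one constructs $\Lambda$ and proves that it
is symmetric and unitary.
\item In general, one makes the nonzero components independent by an element
of $U(4)$ and extends $\Lambda$ by the identity. One then transforms back,
since $U(4)$ does not preserve (I).
\item One proves that a symmetric unitary matrix can be diagonalized by a
real rotation.
\item One lifts this rotation to $SU(2)\times SU(2)$, where it preserves (I).
\item One expands $UU^\ast$ and $U^\ast U$ to get the relations.
\end{enumerate}
The expositions \cite{Landi} and \cite{Bellon} also go through $\Lambda$.

\medskip
\noindent We write instead $z^\mu=a^\mu+ib^\mu$ with $a^\mu,b^\mu$ hermitian.
Condition (II) becomes $\sum a^\mu\wedge b^\mu=0$, an equation over the reals.
A direction in which $a$ vanishes drops out of this equation, and the
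corresponding component of $U$ is already $i$ times a hermitian element. In
the orthogonal directions Cartan's lemma gives $b=Ha$ with $H$ real
symmetric, and the spectral theorem produces the normal form. This single
argument replaces steps 1, 2 and 3: there is no unitarity to prove and no
matrix to extend or to transform back. Step 4 is replaced by one
multiplication of $U$ on the left. Step 5 is kept, since it is the source of
the relations which appear in the statement.

\medskip
\noindent The ingredients are not new. The use of an arbitrary orthonormal
basis of matrices, of dual linear forms, and of a basis adapted to a kernel is
taken from \cite{CDV2}, where the kernel is the complex one of $z$. Cartan's
lemma \cite{Cartan} is classical, and it is combined with orthogonal
diagonalization in the theory of submanifolds (see for instance the account
of flat bilinear forms in \cite{Morvan}). The splitting of the pair $(a,b)$
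is a finite-dimensional analogue of the decomposition of a self-adjoint linear
relation into an operator and a multivalued part \cite{Arens}. Our
contribution is to apply these ideas to the hermitian parts of the $z^\mu$,
which as far as we know has not been done for this problem.

\medskip
\noindent The note is arranged as follows. Section~\ref{secnormal} solves
(II) and Section~\ref{secspheres} imposes (I) or (I$_1$). These two sections
contain the whole proof, and they rely only on the multiplication rule of the
Pauli matrices and on the spectral theorem for real symmetric matrices.
Section~\ref{seccompl} recovers the matrix $\Lambda$ and recalls the link with
Sklyanin algebras. The Appendix checks that the reduced form of (II) gives the
same problem. The other subjects of \cite{CDV1}, such as the scaling foliation
and the $\theta$-deformations, are not considered.

\medskip
\noindent Tensor products are over $\Cb$ and $M_2(\cala)=M_2(\Cb)\otimes\cala$.
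We write $\one$ for the unit of $M_2(\Cb)$ and $\tr(M)\in\cala$ for the sum of
the diagonal entries of $M\in M_2(\cala)$. The hermitian elements of $\cala$
form a real vector space $\cala_h$, and $\cala=\cala_h\oplus i\cala_h$. We set
$[x,y]_\pm=xy\pm yx$. Greek indices take values in $\{0,1,2,3\}$, and
$(k,\ell,m)$ is always a cyclic permutation of $(1,2,3)$. All sums are written
explicitly.

\section{The equation $\ch_{\frac12}(U)=0$ and Cartan's lemma}
\label{secnormal}

Let $\Hb\subset M_2(\Cb)$ be the algebra of quaternions, that is the real span
of $\one,i\sigma_1,i\sigma_2,i\sigma_3$, where the $\sigma_k$ are the Pauli
matrices. These four matrices are orthonormal for the scalar product
$\frac12\tr(p^\ast q)$, which is therefore real on $\Hb$. We call {\sl frame}
an orthonormal basis $(\tau_\mu)$ of the Euclidean space $\Hb$. A frame is
also an orthonormal basis of $M_2(\Cb)$ over $\Cb$.

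\medskip
\noindent Let $\cala$ be any complex unital $\ast$-algebra and let
$U\in M_2(\cala)$. Define real linear maps $a,b:\Hb\to\cala_h$ by
\[
z(q)=\tfrac12\,\tr(q^\ast U)=a(q)+i\,b(q).
\]
Given a frame, denote by $z^\mu,a^\mu,b^\mu$ the values of $z,a,b$ at
$\tau_\mu$. Then $U=\sum_\mu\tau_\mu z^\mu$. Since
$\tr(\tau_\mu\tau_\nu^\ast)=\tr(\tau_\mu^\ast\tau_\nu)=2\delta_{\mu\nu}$, we
have in every frame
\begin{equation}\label{chern}
\ch_{\frac12}(U)
=2\sum_\mu\left(z^\mu\otimes z^{\mu\ast}-z^{\mu\ast}\otimes z^\mu\right)
=-4i\sum_\mu\left(a^\mu\otimes b^\mu-b^\mu\otimes a^\mu\right).
\end{equation}

\begin{lemma}\label{normal}
The matrix $U$ satisfies $\mathrm{(II)}$ if and only if there are a frame
$(\tau_\mu)$, real numbers $\varphi_\mu$ and hermitian elements
$x^\mu\in\cala$ such that
\begin{equation}\label{nf}
U=\sum_\mu\tau_\mu\,e^{i\varphi_\mu}x^\mu .
\end{equation}
\end{lemma}

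\noindent If $z^\mu=e^{i\varphi_\mu}x^\mu$, every term of the first sum in
(\ref{chern}) is zero.

\medskip
\noindent Conversely, assume (II) and let $K\subset\Hb$ be the kernel of $a$.
Form a frame from an orthonormal basis of $K$ and an orthonormal basis
$(\tau_\alpha)_{\alpha\in J}$ of $K^\perp$. The vectors in $K$ contribute
nothing to the last sum in (\ref{chern}), so
\[
\sum_{\beta\in J}a^\beta\otimes b^\beta
=\sum_{\beta\in J}b^\beta\otimes a^\beta .
\]
As $a$ is injective on $K^\perp$, there are real linear forms $f_\alpha$ on
$\cala_h$ with $f_\alpha(a^\beta)=\delta_{\alpha\beta}$ for
$\alpha,\beta\in J$. Extend them $\Cb$-linearly to $\cala$. Applying
$f_\alpha$ to the first tensor factor gives
\[
b^\alpha=\sum_{\beta\in J}H_{\alpha\beta}\,a^\beta,
\qquad H_{\alpha\beta}=f_\alpha(b^\beta)\in\Rb ,
\]
and applying $f_\beta$ to this equality gives
$H_{\beta\alpha}=H_{\alpha\beta}$. (This is Cartan's lemma.) Thus
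$b=a\circ H$ on $K^\perp$, for a symmetric operator $H$ of $K^\perp$. Replace
the $\tau_\alpha$ by an orthonormal basis of eigenvectors of $H$, with real
eigenvalues $t_\alpha$. In the resulting frame
\begin{equation}\label{eigen}
z^\mu=(1+it_\mu)\,a^\mu\quad\mbox{if }\tau_\mu\in K^\perp,
\qquad\quad
z^\mu=i\,b^\mu\quad\mbox{if }\tau_\mu\in K .
\end{equation}
Each $z^\mu$ is a complex multiple of a hermitian element, which is
(\ref{nf}). \hfill$\square$

\section{The relations of the 3-spheres and 4-planes}\label{secspheres}

For $\us=(e^{i\varphi_1},e^{i\varphi_2},e^{i\varphi_3})\in T^3$ put
$\psi_k=\varphi_\ell-\varphi_m$ and
\begin{align*}
F_k&=\cos\varphi_k\,[x^0,x^k]_- -i\sin\psi_k\,[x^\ell,x^m]_+ ,\\
G_k&=\cos\psi_k\,[x^\ell,x^m]_- +i\sin\varphi_k\,[x^0,x^k]_+ .
\end{align*}
As in \cite{CDV1}, $\cala_\us$ is the complex unital $\ast$-algebra presented
by four hermitian generators $x^\mu$ and the six relations
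\begin{equation}\label{rel}
F_k=G_k=0\qquad(k=1,2,3).
\end{equation}
The algebra $\cala^{(1)}_\us$ is obtained by adding the relation
$\sum_\mu(x^\mu)^2=1$. They are the polynomial algebras of the 4-plane
$\Rb^4_\us$ and of the 3-sphere $S^3_\us$. Over either of them we set
\[
U_\us=\one\,x^0+\sum_k i\sigma_k\,e^{i\varphi_k}x^k .
\]

\noindent In a frame with $\tau_0=\one$ one has $\tau_k=i\,e_k\cdot\sigma$ for
an orthonormal basis $(e_1,e_2,e_3)$ of $\Rb^3$. We call such a frame
{\sl normalized} if this basis is positively oriented; an example is
$(\one,i\sigma_1,i\sigma_2,i\sigma_3)$. By the rule
$(v\cdot\sigma)(w\cdot\sigma)=(v\cdot w)\one+i(v\times w)\cdot\sigma$, all
normalized frames have the same multiplication table:
\begin{equation}\label{table}
\tau_k^\ast=-\tau_k,\qquad\tau_k^2=-\one,\qquad
\tau_\ell\tau_m=-\tau_m\tau_\ell=-\tau_k .
\end{equation}

\begin{lemma}\label{unitary}
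Let $U\in M_2(\cala)$ be of the form $(\ref{nf})$, with a normalized frame and
$\varphi_0=0$. Then $U^\ast U=UU^\ast\in\one\otimes\cala$ if and only if the
$x^\mu$ satisfy $(\ref{rel})$. In that case both products are equal to
$\one\otimes\sum_\mu(x^\mu)^2$.
\end{lemma}

\noindent We have $U^\ast=\one\,x^0-\sum_k\tau_k e^{-i\varphi_k}x^k$. By
(\ref{table}), the coefficient of $\one$ is $\sum_\mu(x^\mu)^2$ in both
$UU^\ast$ and $U^\ast U$, and the coefficients of $\tau_k$ are respectively
\begin{align*}
e^{i\varphi_k}x^kx^0-e^{-i\varphi_k}x^0x^k
+e^{i\psi_k}x^\ell x^m-e^{-i\psi_k}x^mx^\ell&=G_k-F_k ,\\
e^{i\varphi_k}x^0x^k-e^{-i\varphi_k}x^kx^0
+e^{-i\psi_k}x^\ell x^m-e^{i\psi_k}x^mx^\ell&=G_k+F_k .
\end{align*}
Since the frame is a basis of $M_2(\Cb)$, the lemma follows. \hfill$\square$

\medskip
\noindent We now put the two lemmas together. Note that in (\ref{nf}) the
$x^\mu$ and the entries of $U$ have the same complex linear span, so they
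generate the same $\ast$-algebra. Hence, by Lemmas~\ref{normal} and
\ref{unitary}, the matrix $U_\us$ satisfies (I) and (II) over $\cala_\us$, and
it satisfies (I$_1$) and (II) over $\cala^{(1)}_\us$.

\medskip
\noindent Conversely, let $(\cala,U)$ satisfy (I) and (II), and write $U$ in
the form (\ref{nf}) by Lemma~\ref{normal}. Multiply $U$ on the left by the
unitary matrix $e^{-i\varphi_0}\tau_0^\ast\in M_2(\Cb)$. This does not change
$U^\ast U$, and it does not change $UU^\ast$ because
$UU^\ast\in\one\otimes\cala$. It replaces $\varphi_\mu$ by
$\varphi_\mu-\varphi_0$ and the frame $(\tau_\mu)$ by the frame
$(\tau_0^\ast\tau_\mu)$. We may therefore assume that $\varphi_0=0$ and
$\tau_0=\one$. After changing the signs of both $\tau_3$ and $x^3$ if
necessary, the frame is normalized. By Lemma~\ref{unitary} the hermitian
generators $x^\mu$ of $\cala$ satisfy (\ref{rel}), so they define a surjective
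$\ast$-homomorphism $\rho:\cala_\us\to\cala$. If $U$ is unitary, the same
lemma gives $\sum_\mu(x^\mu)^2=1$, and $\rho$ factors through
$\cala^{(1)}_\us$. This completes the proof of the classification.

\begin{theo}[Connes and Dubois-Violette]\label{main}
$(i)$ Every $\cala_\us$, $\us\in T^3$, satisfies $\mathrm{(I)}$ and
$\mathrm{(II)}$. Every complex unital $\ast$-algebra which satisfies
$\mathrm{(I)}$ and $\mathrm{(II)}$ is a quotient of one of the $\cala_\us$.

\noindent $(ii)$ Every $\cala^{(1)}_\us$, $\us\in T^3$, satisfies
$\mathrm{(I_1)}$ and $\mathrm{(II)}$. Every complex unital $\ast$-algebra
which satisfies $\mathrm{(I_1)}$ and $\mathrm{(II)}$ is a quotient of one of
the $\cala^{(1)}_\us$.
\end{theo}

\section{Symmetric unitary matrices and Sklyanin algebras}\label{seccompl}

Nothing in this section is needed for Theorem~\ref{main}. It shows how the
statements which accompany the theorem in \cite{CDV1} and \cite{CDV2} fit
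with the proof above.

\medskip
\noindent First, the matrix $U$ is classified along with the algebra. By
(\ref{table}), a normalized frame is the image of
$(\one,i\sigma_1,i\sigma_2,i\sigma_3)$ under a $\ast$-automorphism of
$M_2(\Cb)$, that is under conjugation by some $V\in SU(2)$. Undoing the left
multiplication, we find that the original matrix is
\[
U=e^{i\varphi_0}\,\tau_0V\,\rho(U_\us)\,V^\ast ,
\]
where $\varphi_0$ and $\tau_0\in SU(2)$ are those given by
Lemma~\ref{normal}. So $U$ is the image of $U_\us$ up to a phase and to left
and right multiplication by $SU(2)$.

\medskip
\noindent Next, (\ref{eigen}) gives $z^\ast=\Lambda z$ with
\[
\Lambda=(1-iH)(1+iH)^{-1}\ \mbox{ on }K^\perp\otimes_\Rb\Cb,
\qquad \Lambda=-1\ \mbox{ on }K\otimes_\Rb\Cb .
\]
This matrix is diagonal and unitary in one frame, hence symmetric and unitary
in every frame. The matrix of the earlier proofs can thus be taken to be a
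Cayley transform of $H$. The proof of Lemma~\ref{normal} applies equally to
$M_N(\cala)$, with $\Hb$ replaced by the space of hermitian $N\times N$
matrices and $\frac12\tr$ by $\frac1N\tr$. It therefore also yields the
existence of $\Lambda$ for matrices of any size \cite[Lemma 2.2]{CDV2}.

\medskip
\noindent Finally we recall the rescaling of \cite[Section 3]{CDV1}. Suppose
that $\sin\varphi_k$, $\cos\varphi_k$ and $\cos\psi_k$ are nonzero for all
$k$. Choose $s_k\in\Cb$ with $s_k^2=-\sin\varphi_k/\cos\psi_k$, and put
$s_0=s_1s_2s_3$ and $S_\mu=s_\mu x^\mu$. Since $s_0s_k=s_k^2\,s_\ell s_m$, the
relations (\ref{rel}) are equivalent to
\[
[S_0,S_k]_-=iJ_{\ell m}[S_\ell,S_m]_+ ,\qquad
[S_\ell,S_m]_-=i[S_0,S_k]_+ ,
\]
with $J_{\ell m}=-\tan\varphi_k\tan\psi_k$. One has
$1\pm J_{\ell m}=\cos(\varphi_k\pm\psi_k)/(\cos\varphi_k\cos\psi_k)$, and the
three angles $\varphi_k+\psi_k$ are a permutation of the three angles
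$\varphi_k-\psi_k$. Hence $\prod(1+J_{\ell m})=\prod(1-J_{\ell m})$, that is
\[
J_{12}+J_{23}+J_{31}+J_{12}J_{23}J_{31}=0 .
\]
For these values of $\us$ the algebra $\cala_\us$, taken without its
involution, is therefore a member of Sklyanin's two-parameter family
\cite{Skl}.

\section{Appendix: The reduced Chern character}

In cyclic homology one often regards $\ch_{\frac12}(U)$ as an element of
$\cala\otimes(\cala/\Cb1)$. This gives the same condition (II). Indeed, if the
image of $\ch_{\frac12}(U)$ in that space is zero, then
$\ch_{\frac12}(U)=c\otimes1$ for some $c\in\cala$. By (\ref{chern}) this
tensor is antisymmetric, so $c\otimes1=-1\otimes c$. It follows that $c$ is a
scalar, and then that $c=0$.

\end{document}
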